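\documentclass[12pt]{article}
\usepackage[top=2cm,bottom=3cm,left=2.4cm,right=2.4cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Tr{{\rm Tr}\,}
\def\E{{\mathbb E}\,}
\def\vev#1{\langle #1\rangle}
\def\eq#1{eq.(\ref{#1})}
\def\head#1{\medskip\noindent{\bf #1}\ }

\title{Target Space Entanglement of D0 Branes is of Order $N^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It has been proposed that the entanglement across a plane in the D0 brane geometry is a target space entropy in the dual matrix theory, and that it equals $A/4G_N$. This requires the entropy to be of order $N^2$ at strong coupling. We prove this scaling, for both proposed definitions of the entropy, assuming that the energy and the fourth moment of the matrices obey 't Hooft scaling. The entropy is finite and at most a constant times $N^2$. In rotationally invariant states of low energy, which include the bound state and the supergravity regime, it is at least a constant times $N^2$ for a set of planes whose measure does not shrink with $N$. Given large $N$ factorization, it is of order $N^2$ at any temperature and for almost every plane which cuts the eigenvalue distribution. The lower bounds hold for the entanglement of formation, so they are not due to thermal mixing. For these planes an area law cut off at the string length is excluded. The coefficient of $N^2$ is not determined.
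\end{abstract}

\section{Introduction}

The quantum mechanics of $N$ D0 branes \cite{BFSS} is dual to string theory in a ten dimensional spacetime \cite{IMSY}, although it has no spatial directions of its own. Any entanglement between regions of the bulk must therefore be carried by the matrices. Das, Kaushal, Mandal and Trivedi \cite{DKMT} proposed a way to identify it, based on target space entanglement (see also \cite{MR,DKLMT}). To describe the region $x^1>d$ one diagonalizes the matrix $X^1$ and keeps the block of every matrix belonging to the eigenvalues larger than $d$. The off-diagonal blocks, which are the strings crossing the plane, may be either dropped or kept. This gives two entropies, $S_1(d)$ and $S_2(d)$.

The conjecture of \cite{DKMT} is that one of these equals $A/4G_N$, where $A$ is the Einstein frame area of the plane. Its most basic consequence is that the entropy grows like $N^2$. An alternative, the string frame area in units of the string length, is equally consistent with dimensional analysis and gives $N^0$. The authors of \cite{DKMT} favoured $N^2$ because $O(N^2)$ variables are traced out, and left the decision to a future numerical calculation. Counting variables is not enough, however. In section \ref{sec:def} we give a gauge invariant state of the right size, with energy $O(N^2)$, in which both entropies are at most $N\log 2$.

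In this paper we determine the power of $N$ analytically. Lengths are measured in units of $r_0=(g_sN)^{1/3}l_s$ and energies in units of $(g_sN)^{1/3}/l_s$. Our standing assumption on the state is
\be
\label{size}
\vev{H}\le\epsilon N^2,\qquad \vev{\Tr (X^I)^4}\le R^4N\quad (I=1,\dots,9),
\ee
with $\epsilon$ and $R$ independent of $N$. The second condition says that the state has a size of order $r_0$, which is also taken for granted in \cite{DKMT}. For a mixed state a large entropy could be merely thermal. We therefore prove the lower bounds for the corresponding entanglement of formation $E_k(d)\le S_k(d)$, which equals $S_k(d)$ in a pure state. There are three results, each valid for both $k=1$ and $k=2$.

The first is that the entropy is finite, with no enhancement by $\log N$. For every $d$,
\be
\label{res1}
S_k(d)\le C(\epsilon,R)\,N^2 .
\ee
An explicit form is given in \eq{upper}.

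The second concerns ${\rm Spin}(9)$ invariant states with $\epsilon\le 1/R^2$. Since the D0 brane black hole has energy proportional to $N^2T^{14/5}$, this covers the bound state and the supergravity regime $T\ll1$. There is a constant $c>0$, depending only on $R$, such that at every $N$
\be
\label{res2}
E_k(d)>c\,N^2\quad\mbox{on a set of values of $d$ of (outer) Lebesgue measure larger than $c$.}
\ee

The third says where these planes lie, and holds for any $\epsilon$. Suppose that the states are rotationally invariant and have a large $N$ limit in which single trace operators factorize; the precise input is \eq{fact}. Then the eigenvalues of $X^1$ have a limiting density $w(x)$, and
\be
\label{res3}
\liminf_{N\to\infty}\frac{E_k(d)}{N^2}>0\qquad\mbox{for almost every $d$ with $w(d)>0$.}
\ee

None of this uses perturbation theory, the explicit wavefunction or the gravity dual. The main tool is an inequality which says that fermions with little entropy can have only weak correlations with any fermionic operator outside. We then find two reasons why such correlations must be strong. At low energy the Yukawa coupling has to cancel the zero point energy of the bosons, and this leads to \eq{res2}. At any energy of order $N^2$, the Gauss law forces the state to be nearly a singlet under colour rotations which mix nearby eigenvalues. Without entanglement across the plane the fermions can arrange this only by choosing a complex structure on their spinor index, which breaks rotational symmetry. This leads to \eq{res3}, and is similar in spirit to the Lieb--Schultz--Mattis theorem \cite{LSM}.

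We do not prove the area law itself. The constants in our lower bounds are very small, and we obtain neither the coefficient $1/4$ nor the temperature dependence predicted in \cite{DKMT}.

The plan of the paper is the following. Section 2 recalls the two bulk predictions. Section 3 sets up the matrix theory, proves \eq{res1} and states the fermion inequality. Sections 4 and 5 prove \eq{res2} and \eq{res3}, and section 6 is a discussion. The appendices prove the fermion inequality and two algebraic estimates.

Earlier calculations of target space entropy, reviewed in \cite{FF}, deal with single matrix models \cite{Das,HM,Sugishita,Craps}, with well separated branes at weak coupling \cite{HHL}, or with semiclassical noncommutative backgrounds \cite{FH,FFHS}. The Gauss law is a source of entanglement in \cite{HHL,FH,FFHS}. The large entropy in \cite{FH,FFHS} comes from non-abelian edge modes, which are absent in the gauge of \cite{DKMT}. A different partition of the matrices is studied in \cite{GHJP}. We know of no earlier derivation of the $N^2$ scaling in the strongly coupled D0 brane theory. The balance of kinetic and Yukawa energies used in section 4 is familiar from lower bounds on the size of the bound state \cite{Polchinski,Lin,Muramatsu}, and the last step of that section adapts an argument of Voiculescu \cite{Voiculescu} (see also \cite{Dabrowski}). Lower bounds on fermionic entropy in terms of two point functions appear in \cite{Meich}, and the monogamy of these correlations is studied in \cite{Meich,Negari}. The inequality we need allows arbitrary odd operators on one side.

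\section{Two Area Laws in the D0 Brane Geometry}

We recall the bulk side briefly, following \cite{DKMT}. The spatial part of the extremal string frame metric is $H_0^{1/2}d\vec x^{\,2}$, with $H_0\propto g_sNl_s^7/|\vec x|^7$. The area element on the plane $x^1=d$ is $H_0^{1/2}d^8x$ in the Einstein frame and $H_0^2d^8x$ in the string frame. Let $\xi$ be the radial coordinate in the plane and $\xi_0$ an infrared cutoff. In our units, with $G_N\propto g_s^2l_s^8$,
\be
\label{areas}
\frac{A_{\rm Einstein}}{4G_N}\propto N^2\int_0^{\xi_0}\frac{\xi^7d\xi}{(d^2+\xi^2)^{7/4}},
\qquad
\frac{A_{\rm string}}{l_s^8}\propto\int_0^{\xi_0}\frac{\xi^7d\xi}{(d^2+\xi^2)^{7}}\le\frac{1}{120\,d^6}.
\ee
The constants of proportionality are pure numbers. Since $g_s$ has dropped out of both expressions, either could be the result of a calculation in the matrix theory. They are distinguished by their growth with $N$ at fixed $d$.

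\section{Target Space Entropy in the Matrix Theory}

\subsection{The Hamiltonian and the States}

Up to numerical rescalings of the units, the Hamiltonian is
\be
\label{ham}
H=\frac1{2N}\sum_I\Tr(P^I)^2-\frac N4\sum_{I,J}\Tr[X^I,X^J]^2+\sum_I\Tr(X^IJ^I),
\qquad J^I_{ik}=\sum_{\alpha,\beta,l}\Gamma^I_{\alpha\beta}\,\psi_{\alpha,il}\psi_{\beta,lk}.
\ee
Here the $\Gamma^I$ are the real symmetric $16\times16$ gamma matrices. All the $N\times N$ matrices are hermitian, and
\be
[X^I_{ij},P^J_{kl}]=i\delta^{IJ}\delta_{il}\delta_{jk},\qquad
\{\psi_{\alpha,ij},\psi_{\beta,kl}\}=\delta_{\alpha\beta}\delta_{il}\delta_{jk}.
\ee
The second term in $H$ is non-negative. Expectation values of $H$ and of the kinetic energy are understood as quadratic forms.

By a state we mean a density matrix $\rho$ on the $U(N)$ singlets which commutes with fermion parity. The $SU(N)$ bound state \cite{SS,OAI} is included by giving its centre of mass a Gaussian wavefunction and leaving the fermion zero modes maximally mixed, at an energy cost $O(1)$. Because of the flat directions the canonical ensemble is not normalizable. At finite temperature our statements apply to any normalizable state which represents the black hole and meets the stated conditions.

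We write $\|\cdot\|$ for the operator norm and $\|Y\|_p^p=\Tr(Y^\dagger Y)^{p/2}$. In any state of the fermions, the matrix of expectation values $\vev{J^I_{ik}}$ is hermitian and traceless, and
\be
\label{Jnorm}
\|\vev{J^I}\|\le16N .
\ee
To see this, rotate the spinor index so that $\Gamma^I$ is diagonal. For unit vectors $u,v$ the operator $u^\dagger J^Iv$ is then a sum of $16N$ terms $\pm(\sum_i\bar u_i\psi_{\alpha,il})(\sum_k\psi_{\alpha,lk}v_k)$. Each factor $\theta$ obeys $\{\theta,\theta^\dagger\}=1$, and so has norm at most one.

It follows from \eq{size} and \eq{Jnorm} that $|\vev{\Tr X^IJ^I}|\le16RN^2$ for each $I$. Hence
\be
\label{kin}
\vev{\Tr(P^I)^2}\le KN^3,
\ee
where one can always take $K=2\epsilon+288R$.

Now fix the gauge $X^1={\rm diag}(\lambda_1>\dots>\lambda_N)$, and let $\Phi$ be the wavefunction with the Vandermonde determinant absorbed, so that the measure is flat. For $i\ne j$ the Gauss law says that $i(\lambda_i-\lambda_j)P^1_{ij}+G_{ij}$ annihilates the state, where
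\be
\label{G}
G_{ij}=i\sum_{L=2}^9\sum_k(X^L_{ik}P^L_{kj}-P^L_{ik}X^L_{kj})+\sum_{\alpha,k}\psi_{\alpha,ik}\psi_{\alpha,kj},
\qquad G_{ij}^\dagger=G_{ji}.
\ee
Since the Vandermonde determinant is harmonic, this gives the standard formula
\be
\label{kinetic}
\vev{\Tr(P^1)^2}=\sum_i\Big\|\frac{\partial\Phi}{\partial\lambda_i}\Big\|^2+\sum_{i\ne j}\Big\|\frac{G_{ij}\Phi}{\lambda_i-\lambda_j}\Big\|^2 .
\ee

\subsection{The Two Entropies}
\label{sec:def}

Let $A=\{i:\lambda_i>d\}$ and let $B$ be the set of remaining indices. In the sector where $A$ has $n$ elements, the variables fall into three groups. The group $AA$ consists of the eigenvalues in $A$ and the $n\times n$ blocks of the $X^L$ and the $\psi_\alpha$. The group $BB$ is defined in the same way, and the group $AB$ consists of all the off-diagonal blocks. The first proposal of \cite{DKMT} keeps $AA$, and the second keeps $AA$ and $AB$. If $\tilde\rho^{(k)}_n$ is the unnormalized reduced density matrix of sector $n$ in proposal $k$, then\footnote{In \cite{DKMT} the eigenvalues are not ordered. This adds two registers in uniform superposition, which record the orderings of $A$ and of $B$ and control permutations acting separately on the three groups. The first register is kept. Dephasing it raises the entropy by between $0$ and $\log n!$, and the result then exceeds our entropy by between $\log n!$ and $\log[n!(N-n)!]$. The entropy of \cite{DKMT} thus lies between $S_k$ and $S_k+\log N!$, and our results apply to it too.}
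\be
S_k(d)=-\sum_{n=0}^N\Tr\tilde\rho^{(k)}_n\log\tilde\rho^{(k)}_n .
\ee
The entanglement of formation \cite{BDSW} is
\be
E_k(d)=\inf\sum_jp_j\,S_k(d;\Psi_j),
\ee
where the infimum is over decompositions $\rho=\sum_jp_j|\Psi_j\rangle\langle\Psi_j|$ into pure states of definite fermion parity. By concavity $E_k\le S_k$.

In a pure state $S_2$ is also the entropy of $BB$. So $E_2$ for the region $x^1>d$ equals $E_1$ for the region $x^1<d$. Our arguments are unchanged when $A$ and $B$ are exchanged, and it is enough to prove the lower bounds for $E_1$. In a rotationally invariant state, $E_2(d)=E_1(-d)$.

The following example shows that \eq{size} alone does not imply an entropy of order $N^2$. Take the wavefunction $\exp(-\frac N2\sum_I\Tr(X^I)^2)$, times the fermion state annihilated by
\be
\label{example}
\psi_{2r-1,ij}+i\psi_{2r,ij},\qquad r=1,\dots,8,\quad i,j=1,\dots,N.
\ee
This state is gauge invariant and obeys \eq{size}. Apart from the eigenvalues, it is a product over the three groups. The eigenvalues are in a Slater determinant, whose reduced density matrix has rank at most $2^N$. So $S_k\le N\log2$.

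\subsection{An Upper Bound}

In sector $n$ the first proposal keeps $8n^2$ real bosonic matrix elements, and the second keeps $8(N^2-(N-n)^2)$. Write the average number as $8q_kN^2$, so that $q_k\le1$. Twice as many Majorana fermions are kept, and they contribute at most $8q_kN^2\log2$. The sector label contributes at most $\log(N+1)$. By subadditivity it remains to bound the bosons. For this we use the Gibbs inequality $S\le\vev h+\log\Tr e^{-h}$ in each sector.

Set $\Omega=N\sqrt K/R$. For the matrix elements take $h=\frac\beta2\sum(\Omega x^2+p^2/\Omega)$. By \eq{size} and \eq{kin}, $\vev h\le8\beta R\sqrt KN^2$. Each oscillator has partition function at most $1/\beta$. We choose $\beta=q_k/(R\sqrt K)$.

For the eigenvalues take the same oscillator with $\beta=1/N$ and Neumann boundary conditions, so that the restricted wavefunction lies in its form domain. By \eq{kinetic}, $\vev h\le R\sqrt KN$. Cutting the line at $d$ enlarges the form domain by one dimension, and so shifts the ordered levels down by at most one place. The partition function of one eigenvalue is therefore at most $1+N$. That of $n$ ordered eigenvalues is a trace over symmetric functions, and is at most $(1+N)^n$.

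Adding these contributions gives
\be
\label{upper}
S_k(d)\le8q_kN^2\log\frac{2eR\sqrt K}{q_k}+R\sqrt K\,N+(N+1)\log(N+1),
\ee
which proves \eq{res1}.

\subsection{Entropy and Fermion Correlations}
\label{sec:tool}

Take a pure state and measure all the eigenvalues and all the bosonic matrix elements. For the latter we may choose either positions or momenta, separately in each of the three groups. What remains is a unit vector $\varphi$ in the fermion Fock space, which depends on the outcome. Let $\sigma$ be the entropy of the $AA$ fermions in $\varphi$, and let $\E$ denote the average over outcomes.

In each sector, measuring the bosons outside $AA$ does not raise the average entropy of $AA$, by concavity. The conditional state is pure, so this entropy equals that of the fermions outside $AA$. By concavity again, it is not raised by measuring the bosons of $AA$. Thus $\E\sigma\le S_1(d)$. For a mixed state we choose a nearly optimal decomposition and count its label as part of the outcome. Up to an arbitrarily small error, which we do not display,
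\be
\label{cond}
\E\sigma\le E_1(d).
\ee

Now let $\chi_{\alpha,ac}$, with $a,c\in A$, be any odd operators built from the fermions outside $AA$. We show in appendix A that
\be
\label{tool}
\Big|\sum_{\alpha,a,c}\vev{\chi_{\alpha,ac}\,\psi_{\alpha,ca}}_\varphi\Big|^2\le6N\sqrt\sigma\;\|\chi\varphi\|\,\|\chi^\dagger\varphi\|,
\ee
where $\|\chi\varphi\|^2=\sum_{\alpha,a,c}\|\chi_{\alpha,ac}\varphi\|^2$, and similarly for $\chi^\dagger$.

The operators to which we will apply this are
\be
\label{g}
g_{ab}=\sum_\alpha\sum_{c\in A}\psi_{\alpha,ac}\psi_{\alpha,cb},\qquad g_{ba}=g_{ab}^\dagger,\qquad a\in A,\ b\in B.
\ee
They turn a fermionic string inside the region into one which crosses the plane, and vice versa. Let $\bar g$ be the matrix with entries $\vev{g_{ba}}_\varphi$, and put $\chi_{\alpha,ac}=\sum_b\bar g_{ba}^*\psi_{\alpha,bc}$ in \eq{tool}. The left side is $\|\bar g\|_2^4$. The anticommutation relations give $\|\chi\varphi\|^2+\|\chi^\dagger\varphi\|^2=16n\|\bar g\|_2^2$. Therefore
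\be
\label{gbar}
\|\bar g\|_2^2\le48N^2\sqrt\sigma,\qquad\|\bar g\|\le16N,
\ee
where the second bound is proved as in \eq{Jnorm}. Both bounds remain true if signs depending on $\alpha$ are inserted in \eq{g}.

\section{A Lower Bound at Low Energy}

In this section $\rho$ is ${\rm Spin}(9)$ invariant and obeys \eq{size} with $\epsilon=1/R^2$. The letter $C$ denotes constants which depend only on $R$ and may change from line to line. We write $|Y|^2=\Tr Y^\dagger Y/N$.

Suppose that for some $0<s\le1$ we have $E_1(d)\le sN^2$ outside a set of $d$ of measure at most $s$. We will show that $s$ cannot be smaller than a positive number depending only on $R$. This is equivalent to \eq{res2}.

\head{The Yukawa term is large.}
The uncertainty principle gives $\vev{\Tr(X^I)^2}\vev{\Tr(P^I)^2}\ge N^4/4$. So the first term of \eq{ham} is at least $9N^2/(8R^2)$, and the last term is at most $-N^2/(8R^2)$. By rotational invariance,
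\be
\label{yuk}
\vev{\Tr X^1J^1}\le-\frac{N^2}{72R^2}.
\ee
Let $p(X)$ be the probability density of the nine matrices, and let $j(X)$ be the expectation value of $J^1/(16N)$ conditioned on $X$. It is a traceless hermitian matrix with $\|j\|\le1$. By \eq{yuk} and the Cauchy--Schwarz inequality,
\be
\label{kappa}
\E|j|^2\ge(1152R^3)^{-2}\equiv2\kappa .
\ee
Since $|j|\le1$, we have $|j|^2\ge\kappa$ with probability at least $\kappa$.

\head{The matrix $j$ almost commutes with the $X^I$.}
Pick any $I$, diagonalize $X^I$, and let $\Pi_d$ project on its eigenvalues larger than $d$. By rotational invariance, both $E_1$ and $E_2$ for the plane $x^I=d$ are at most $sN^2$, outside a set of $d$ of measure at most $2s$.

Split the sum over $l$ in $J^1_{ba}$ into $l\in A$ and $l\in B$. With $\Gamma^1$ diagonal, the first part is $g_{ba}$ with signs inserted. The second is the same kind of operator with $A$ and $B$ exchanged. We apply \eq{gbar} and \eq{cond} to each part, measuring positions. Averaging over the label of the decomposition at fixed $X$ can only decrease the mean squared norm. For $d$ outside the exceptional set we get
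\be
\E\big|[j,\Pi_d]\big|^2\le\frac2N\,\frac{4\cdot48N^3\sqrt s}{(16N)^2}\le2\sqrt s .
\ee
For the exceptional $d$ we use $|[j,\Pi_d]|\le1$.

Now write $X^I=-L+\int_{-L}^L\Pi_x\,dx+X'$. The remainder obeys $|X'|\le|(X^I)^2|/L$, so $\E|X'|^2\le R^4/L^2$. With $L=Rs^{-1/8}$ we find
\be
\label{comm}
\Big(\E\big|[j,X^I]\big|^2\Big)^{1/2}\le3Ls^{1/4}+2s+\frac{2R^2}L\le(5R+2)s^{1/8}.
\ee

\head{The matrices are then almost block diagonal.}
By \eq{kappa}, \eq{comm} and Markov's inequality, the conditions
\be
|j|^2\ge\kappa,\qquad\sum_I|X^I|^2\le C,\qquad\sum_I\big|[j,X^I]\big|^2\le Cs^{1/4}
\ee
hold together with probability at least $\kappa/2$. Consider such an $X$. The positive and negative parts of $j$ each have trace at least $\kappa N/2$. So at least $\kappa N/4$ of the eigenvalues $j_k$ exceed $\kappa/4$, and at least as many lie below $-\kappa/4$. Let $Q_t$ project on the eigenvalues above $t$. In the eigenbasis of $j$,
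\be
\int dt\sum_I\big|[Q_t,X^I]\big|^2=\frac1N\sum_{I,k,l}|j_k-j_l|\,|X^I_{kl}|^2\le\sum_I\big|[j,X^I]\big|\,|X^I|\le Cs^{1/8}.
\ee
We choose the best $t$ in $[-\kappa/4,\kappa/4]$, and replace $Q_t$ by $1-Q_t$ if necessary. This gives a projection $Q$ of rank $k$ with
\be
\label{block}
\frac{\kappa N}4\le k\le\frac N2,\qquad\sum_I|X^I|^2\le C_1,\qquad\sum_I\big|[Q,X^I]\big|^2\le r^2\equiv C_1s^{1/8},
\ee
where $C_1$ depends only on $R$. Let ${\cal B}$ be the set of $X$ for which such a $Q$ exists. We have shown that $p({\cal B})\ge\kappa/2$.

\head{This costs too much kinetic energy.}
Let $p_0\propto\exp(-\frac N2\sum_I\Tr(X^I)^2)$ be the Gaussian probability density. We estimate $p_0({\cal B})$ for $r$ below a small constant depending only on $R$; for larger $r$ there is nothing to prove.

The $N\times k$ isometries lie in the unit ball of a normed space of real dimension $2Nk$. They therefore have an $r$-net, in operator norm, with at most $(3/r)^{2Nk}$ elements. Replacing $Q$ by the projection $Q'$ built from a nearby element of the net, we still have $\sum_I|[Q',X^I]|^2\le Cr^2$.

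For fixed $Q'$, the quantity $N^2\sum_I|[Q',X^I]|^2$ is a chi-squared variable under $p_0$, with $f=18k(N-k)\ge9kN$ degrees of freedom. Such a variable is less than $zf$ with probability at most $(ez)^{f/2}$. Since $f\ge9\kappa N^2/4$, we can take $z=Cr^2$. Thus
\be
\label{vol}
p_0({\cal B})\le\sum_{k\ge\kappa N/4}(3/r)^{2Nk}(Cr)^{9Nk}\le2\,(Cr^7)^{\kappa N^2/4}.
\ee

On the other hand, the logarithmic Sobolev inequality \cite{Gross} for $p_0$ states that the relative entropy obeys $D(p\|p_0)\le\frac1{2N}\int p\,|\nabla\log(p/p_0)|^2$. Since $\int|\nabla p|^2/p\le4\sum_I\vev{\Tr(P^I)^2}$, we get $D(p\|p_0)\le(36K+9R^2)N^2$. Monotonicity of relative entropy, applied to the event ${\cal B}$, gives
\be
\frac\kappa2\log\frac1{p_0({\cal B})}\le(36K+9R^2)N^2+\log2 .
\ee
With \eq{vol} this implies $\log(1/r)\le C$. So $s$ is bounded below by a positive function of $R$, and \eq{res2} follows.

\section{A Lower Bound for Almost Every Plane}

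We now allow any $\epsilon$ in \eq{size}, and consider a sequence of states with $N\to\infty$.

\subsection{The Large $N$ Limit}

For real functions $f_1,f_2$ define the hermitian single trace operators
\be
\label{omega}
\omega_{\alpha\beta}(f_1,f_2)=\frac1{2i}\Tr\big[f_1(X^1)\psi_\alpha f_2(X^1)\psi_\beta-f_1(X^1)\psi_\beta f_2(X^1)\psi_\alpha\big].
\ee
Under the ${\rm Spin}(8)$ which preserves the plane, the spinor is ${\bf 8}_s\oplus{\bf 8}_c$. This representation has no invariant antisymmetric form, so $\vev{\omega_{\alpha\beta}}=0$ in a rotationally invariant state. All we need from symmetry and factorization is that, for some probability measure $w$ and all bounded continuous functions,
\be
\label{fact}
\Big\langle\Big(\frac1N\Tr f(X^1)-\int f\,dw\Big)^2\Big\rangle\to0,\qquad
\frac1{N^4}\vev{\omega_{\alpha\beta}(f_1,f_2)^2}\to0 .
\ee
The example in \eq{example} violates the second condition.

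The measure $w$ has a density. Indeed, the norm of $\Phi$ at fixed $\lambda$ (the root mean square norm for a mixed state) vanishes when two eigenvalues meet. It extends to an antisymmetric function $F(\lambda)$ which, once normalized, has $\|\nabla F\|^2\le KN^3$ by \eq{kinetic}. The Lieb--Thirring inequality \cite{LT} says that the one particle density $Nw_N(x)$ of such a function obeys $\int(Nw_N)^3\le C_{LT}\|\nabla F\|^2$, with a universal constant. So the $w_N$ are bounded in $L^3$, and $dw=w(x)dx$.

It follows that \eq{fact} also holds for indicator functions of intervals. To see this, approximate them by continuous functions bounded by one, and note that changing $f_1$ or $f_2$ by $\Delta f$ changes $\omega_{\alpha\beta}/N^2$ in norm by at most $\sum_i|\Delta f(\lambda_i)|/N$.

We also need to know how the second term of \eq{kinetic} is distributed over pairs of eigenvalues. Define a positive measure $\pi_N$ on ${\mathbb R}^2$ by
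\be
\label{pi}
\int f\,d\pi_N=\frac1{N^3}\sum_{i\ne j}\Big\langle f(\lambda_i,\lambda_j)\frac{G_{ij}^\dagger G_{ij}}{(\lambda_i-\lambda_j)^2}\Big\rangle .
\ee
Its total mass is at most $K$. We take the existence of the large $N$ limit to include $\pi_N\to\pi$ on continuous functions of compact support. This can always be arranged by passing to a subsequence.

\subsection{The Gauss Law Near the Plane}

Fix $d$ and a width $\delta>0$, and let $I_+=[d,d+\delta]$ and $I_-=[d-\delta,d]$. In the rest of this section $a$ runs over the $m_+$ eigenvalues in $I_+$, and $b$ over the $m_-$ eigenvalues in $I_-$. For a family of operators $O_{ab}$ we write
\be
{\cal N}(O)=\Big\langle\sum_{a,b}\big(O_{ab}O_{ab}^\dagger+O_{ab}^\dagger O_{ab}\big)\Big\rangle .
\ee
We make three estimates.

\head{The full generator is small.}
Since $|\lambda_a-\lambda_b|\le2\delta$ and the intervals are compact, \eq{pi} gives
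\be
\label{step1}
\limsup_{N\to\infty}\frac{{\cal N}(G)}{N^3}\le4\delta^2\tau,\qquad\tau(d,\delta)=\pi(I_+\times I_-)+\pi(I_-\times I_+).
\ee

\head{Its parts cannot cancel without entanglement.}
Write $G_{ab}=g_{ab}+h_{ab}+\ell_{ab}$. Here $g$ is given by \eq{g}, $h$ is the same sum with $c\in B$, and $\ell$ is the bosonic part of \eq{G}. Expanding the square and dropping ${\cal N}(h+\ell)\ge0$,
\be
\label{expand}
{\cal N}(g)\le{\cal N}(G)+2\Big|\Big\langle\sum_{a,b}(h+\ell)_{ab}\,g_{ba}\Big\rangle\Big|+2\Big|\Big\langle\sum_{a,b}(h+\ell)_{ba}\,g_{ab}\Big\rangle\Big| .
\ee
The cross terms are linear in the $AA$ fermions, so section \ref{sec:tool} applies. Let $s_N=E_1(d)/N^2$.

For the term with $h$ we use \eq{tool} with $\chi_{\alpha,ac}=\sum_bh_{ab}\psi_{\alpha,bc}$, setting $\chi$ to zero for rows outside $I_+$. Regard $\psi_\alpha$ as an operator on ${\mathbb C}^N$ tensored with the Fock space. Its norm is at most $\sqrt{2N}$, as shown in appendix B. Each $\chi_\alpha$ is a sum of 16 products of three blocks of such operators, so $\|\chi_\alpha\|\le16(2N)^{3/2}$. Summing over $\alpha$ and over columns or rows, $\|\chi\varphi\|^2$ and $\|\chi^\dagger\varphi\|^2$ are at most $2^{15}N^4$. With \eq{cond} and Jensen's inequality,
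\be
\label{hterm}
\Big|\Big\langle\sum_{a,b}h_{ab}g_{ba}\Big\rangle\Big|\le444\,N^3s_N^{1/4}.
\ee

The term with $\ell$ splits into 32 pieces, labelled by $L$, by the two terms of the commutator, and by whether the summed index is in $A$ or in $B$. Each piece contains a block $x$ of $X^L$ and a block $p$ of $P^L$, and these belong to different groups. We can therefore measure both. The piece is then $\E\Tr(xp\bar g)$ or $\E\Tr(px\bar g)$, up to a phase. By \eq{gbar}, $\|\bar g\|_4^4\le(16N)^2\,48N^2\sqrt\sigma$. H\"older's inequality gives
\be
\label{lterm}
\Big|\Big\langle\sum_{a,b}\ell_{ab}g_{ba}\Big\rangle\Big|\le32\,(R^4N)^{1/4}(KN^3)^{1/2}\big(12288N^5\sqrt{s_N}\big)^{1/4}\le337R\sqrt K\,N^3s_N^{1/8}.
\ee

The last term of \eq{expand} obeys the same bounds. For $\ell$ it is the complex conjugate of the one just treated. For $h$ it is obtained by the transposition $\psi_{\alpha,ij}\to\psi_{\alpha,ji}$, which preserves the anticommutation relations and the three groups. Altogether,
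\be
\label{step2}
{\cal N}(g)\le{\cal N}(G)+1800N^3\big(s_N^{1/4}+R\sqrt K\,s_N^{1/8}\big).
\ee

\head{The part $g$ is not small.}
Let $m=m_++m_-$ and $M=m_+m_-$, and let $\omega_{\alpha\beta}$ be \eq{omega} evaluated on the indicator functions of $I_+$ and $I_-$. For any unit vector $\varphi$ in the Fock space, set $y^2=\sum_{a,b}(\|g_{ab}\varphi\|^2+\|g_{ba}\varphi\|^2)$. In appendix B we prove that
\be
\label{rigid}
8M^2-16M-2\sum_{\alpha,\beta}\vev{\omega_{\alpha\beta}^2}_\varphi\le64\,\big(m\,y^2+m^{5/2}y\big).
\ee
So the $g_{ab}$ and $g_{ba}$ can nearly annihilate a state only if $\omega$ is large.

We average \eq{rigid} over the bosons, using $\E y^2={\cal N}(g)$, and divide by $N^4$. By \eq{fact} the $\omega$ term drops out, and $m_\pm/N$ converges in probability to $\nu_\pm=\int_{I_\pm}w$. We may replace $m_\pm/N$ by these limits because $y^2\le2N(32N)^2$, by the norm bound on $\psi_\alpha$.

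Assume $\nu_\pm>0$, and put $\nu=\nu_++\nu_-$, $\theta=4\nu_+\nu_-/\nu^2\le1$ and $u^2=\liminf{\cal N}(g)/(\nu N)^3$. We obtain $u^2+u\ge\theta^2/128$, which implies $u\ge\theta^2/130$. Thus
\be
\label{step3}
\liminf_{N\to\infty}\frac{{\cal N}(g)}{N^3}\ge\frac{\theta^4\nu^3}{17000}.
\ee

\subsection{Choosing the Width}

Let $s=\liminf E_1(d)/N^2$. Combining \eq{step1}, \eq{step2} and \eq{step3}, for every plane and every width with $\nu_\pm>0$,
\be
\label{master}
1800\big(s^{1/4}+R\sqrt K\,s^{1/8}\big)\ge\frac{\theta^4\nu^3}{17000}-4\delta^2\tau(d,\delta).
\ee
It remains to find a $\delta$ which makes the right side positive.

For almost every $d$ with $w(d)>0$, Lebesgue's differentiation theorem gives $\nu_\pm/\delta\to w(d)$ as $\delta\to0$. Then $\theta^4\nu^3$ is asymptotic to $8w(d)^3\delta^3$. So it is enough that $\tau/\delta\to0$ along some sequence of widths.

A point $(x,x')$ lies in $I_+\times I_-$ for a set of $d$ of length at most $\delta$. This length is zero unless $0<x-x'\le2\delta$. Therefore
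\be
\int_{-\infty}^\infty\frac{\tau(t,\delta)}\delta\,dt\le\pi\big(\{0<|x-x'|\le2\delta\}\big).
\ee
The right side tends to zero with $\delta$, because $\pi$ is finite and the sets decrease to the empty set. By Fatou's lemma, applied along $\delta=1,\frac12,\frac13,\dots$, we have $\liminf\tau(d,\delta)/\delta=0$ for almost every $d$. For such $d$, \eq{master} gives $s>0$. This proves \eq{res3}.

The same inequality can be used for a given plane. If $w$ is continuous and positive at $d$, and $\pi$ has a bounded density near $(d,d)$, then $\tau=O(\delta^2)$ and the plane is not exceptional.

\section{Discussion}

We have shown, under the stated assumptions, that both target space entropies of \cite{DKMT} grow like $N^2$, as the Einstein frame area in \eq{areas} does. The string frame area does not grow with $N$. It is therefore excluded for almost every plane which cuts the eigenvalue distribution. This includes planes in the supergravity region $d\ll1$, provided $w$ does not vanish there.

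The upper bound also constrains the area law. If $S_k=A/4G_N$, the cutoff $\xi_0$ in \eq{areas} must stay bounded in units of $r_0$ as $N\to\infty$. Moreover $q_1\le R^4/d^4$ for $d>0$, so the coefficient of $N^2$ in $S_1$ falls at least as fast as $d^{-4}\log d$ far from the branes.

The bound on the size in \eq{size} is an assumption. Lower bounds on the size of the bound state are known \cite{Polchinski,Lin,Muramatsu}, and the bootstrap gives two-sided bounds for $N=2$ and $3$. At infinite $N$, however, it gives no upper bound at any finite level \cite{Bajaj}. A proof that $\vev{\Tr(X^1)^4}=O(N)$ would make \eq{res1} and \eq{res2} unconditional for the bound state.

Our constants are much too crude to compare with $1/4G_N$. The bounds do not distinguish the two proposals, and they do not test the difference between the finite and zero temperature entropies computed in \cite{DKMT}. They also do not test the identification of the eigenvalues with a bulk coordinate. In fact \eq{res3} holds at high temperature too, where there is no smooth geometry. A numerical test of the area law must therefore measure the coefficient or the dependence on $d$ and $T$, since growth like $N^2$ follows from much weaker premises.

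It would be interesting to extend the argument to D$p$ branes and to the curved surfaces of \cite{DKLMT}. The inequality of appendix A is general, but \eq{kinetic} would have to be replaced in both cases.

\section{Appendix A: An Entropy Inequality for Fermions}

Let $\gamma_1,\dots,\gamma_D$ be Majorana operators, with $\gamma_\mu^2=1$ and $D$ even, forming part of a larger fermionic system. Let $\varphi$ be a unit vector of definite parity. In this appendix $\rho$ is its reduced density matrix on the $\gamma_\mu$, and $\sigma$ is the entropy of $\rho$. We show that for any odd operators $\chi_\mu$ of the remaining fermions,
\be
\label{A1}
\Big|\sum_\mu\vev{\chi_\mu\gamma_\mu}\Big|^2\le\sqrt{8D\sigma}\;\|\chi\varphi\|\,\|\chi^\dagger\varphi\| .
\ee
To obtain \eq{tool}, expand the $AA$ block of $\psi_\alpha$ in an orthonormal basis of hermitian matrices, with coefficients $\gamma_\mu/\sqrt2$. Then $D=16n^2$, and the constant is $\frac12\sqrt{128}\,n\le6N$.

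\head{Reduction to the subsystem.}
By a Jordan--Wigner transformation, $\chi_\mu\gamma_\mu=\gamma_\mu\otimes\chi'_\mu$ on an ordinary tensor product. Here $\chi'_\mu$ is $\chi_\mu$ times the parity of the remaining fermions, which does not change the norms in \eq{A1}. In the Schmidt basis, with $\varphi=\sum_k\sqrt{p_k}\,|k\rangle|k\rangle$, the Cauchy--Schwarz inequality gives
\be
\Big|\sum_{\mu,k,l}\sqrt{p_kp_l}\,(\gamma_\mu)_{kl}(\chi'_\mu)_{kl}\Big|^2\le{\cal C}\sum_{\mu,k,l}\sqrt{p_kp_l}\,|(\chi'_\mu)_{kl}|^2,
\qquad{\cal C}=\sum_{\mu,k,l}\sqrt{p_kp_l}\,|(\gamma_\mu)_{kl}|^2 .
\ee
The sum multiplying ${\cal C}$ is at most $\|\chi\varphi\|\|\chi^\dagger\varphi\|$, by Cauchy--Schwarz again. So we must show that ${\cal C}\le\sqrt{8D\sigma}$.

Now ${\cal C}$ is the expectation value of $O=\sum_\mu\gamma_\mu\otimes\gamma_\mu^T$ in the canonical purification of $\rho$. The relative entropy of this purification with respect to $\rho\otimes\rho^T$ is $2\sigma$. We use its monotonicity under a measurement of $O$, and then the classical Gibbs variational principle. For $t>0$ this gives
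\be
\label{A2}
t\,{\cal C}\le2\sigma+\log\Tr\big[(\rho\otimes\rho^T)e^{tO}\big].
\ee
The terms in $O$ commute and square to one. Let $\gamma_U$ be the ordered product of the $\gamma_\mu$ over a subset $U$ of the indices. Then
\be
\label{A3}
\Tr\big[(\rho\otimes\rho^T)e^{tO}\big]=(\cosh t)^DW(\tanh t),\qquad W(x)=\sum_Ux^{|U|}\,|\Tr\rho\gamma_U|^2 .
\ee
We show below that
\be
\label{A4}
W(x)\le(1+x^2)^{D/2}.
\ee
The trace in \eq{A3} is then at most $(\cosh2t)^{D/2}\le e^{Dt^2}$. So ${\cal C}\le2\sigma/t+Dt$, and optimizing over $t$ proves \eq{A1}.

\head{Proof of \eq{A4}.}
Sums of this kind at fixed degree $|U|$ were studied in \cite{ACKK}. We need all degrees at once, and treat them with replicas. Define the hermitian operator
\be
{\cal M}=\sum_Ux^{|U|}(\Tr\rho\gamma_U)^*\,\gamma_U,
\ee
so that $W(x)=\Tr\rho{\cal M}\le\|{\cal M}\|$.

On an auxiliary space introduce $r$ sets of Majorana operators $\eta^{(j)}_\mu$, all mutually anticommuting. Put each set in the state with $\vev{\eta_U^{(j)}}=(\Tr\rho\gamma_U)^*$. This is the state $\rho^T$ for the generators $\gamma^T_\mu$. It vanishes on odd monomials, because $\varphi$ has definite parity. The density matrices of the $r$ sets are therefore even and commute, and their product is a state in which the sets are independent. Let
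\be
Z_{\mu j}=\gamma_\mu\otimes\eta^{(j)}_\mu,\qquad T_j=\prod_\mu(1+xZ_{\mu j})=\sum_Ux^{|U|}\gamma_U\otimes\eta_U^{(j)} .
\ee
The expectation value of $T_1\cdots T_r$ over the auxiliary space is ${\cal M}^r$. Hence $\|{\cal M}\|^r\le\|T_1\cdots T_r\|$.

The $Z_{\mu j}$ with different $\mu$ commute. So $T_1\cdots T_r$ is a product of $D$ factors of the form $B_r=(1+xZ_1)\cdots(1+xZ_r)$, one for each $\mu$. Within a factor the $Z_j$ are hermitian, anticommute and square to one. If $v$ is a real linear combination of $Z_1,\dots,Z_{r-1}$ and $a$ is a number, then
\be
(1+xZ_r)(a+v)(1+xZ_r)=a(1+x^2)+2axZ_r+(1-x^2)v .
\ee
By induction, $B_r^\dagger B_r=(1+x^2)^r+v_r$, with $v_r$ a real linear combination of the $Z_j$. The eigenvalues of $v_r$ are $\pm\|v_r\|$, so positivity gives $\|B_r\|^2\le2(1+x^2)^r$. Thus
\be
\|{\cal M}\|^r\le\big[2(1+x^2)^r\big]^{D/2}.
\ee
Taking the $r$-th root and letting $r\to\infty$ proves \eq{A4}. Equality holds for the Fock vacuum.

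\section{Appendix B: Fermionic Matrices}

\subsection{The Operator Norm}

Let $\psi$ be an $m\times m$ diagonal block of one $\psi_\alpha$, regarded as a hermitian operator on ${\mathbb C}^m$ tensored with the Fock space. Then
\be
(\psi^2)_{ik}=\frac m2\delta_{ik}+L_{ik},\qquad L_{ik}=\frac12\sum_j[\psi_{ij},\psi_{jk}].
\ee
The $L_{ik}$ generate $u(m)$, and each $L_{kk}$ is a sum of $m-1$ terms with eigenvalues $\pm\frac12$. So every highest weight $(v_1,\dots,v_m)$ in the Fock space has $|v_k|\le(m-1)/2$.

The quadratic Casimir is $C_2(v)=\sum_kv_k(v_k+m+1-2k)$. The product of the antifundamental with the representation $v$ contains only the highest weights $v-e_k$. On such a component the matrix $(L_{ik})$ equals $\frac12[C_2(v)+m-C_2(v-e_k)]=v_k+m-k$. Hence
\be
\label{B1}
\|\psi\|^2\le\frac m2+\frac{m-1}2+m-1\le2m .
\ee
The same bound holds for any sub-block. It also holds for the transposed matrix, whose entries obey the same algebra.

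\subsection{Proof of \eq{rigid}}

We may assume $M>0$, so that $m\ge2$. The indices $a,a'$ label eigenvalues in $I_+$, and $b,b'$ those in $I_-$. From \eq{g},
\be
\label{B2}
Y_{ab,a'b'}\equiv[g_{ab},g_{a'b'}]=\sum_\alpha\psi_{\alpha,ab'}\psi_{\alpha,a'b},\qquad
[g_{a'b'},\psi_{\alpha,ba}]=\delta_{bb'}\psi_{\alpha,a'a}.
\ee
We bound $\sum\vev{YY^\dagger+Y^\dagger Y}$, summed over all four indices, from below and from above.

\head{From below.}
Let $n_{\alpha\beta}=\sum_{a,b}\psi_{\alpha,ab}\psi_{\beta,ba}$ and $\bar n_{\alpha\beta}=M\delta_{\alpha\beta}-n_{\beta\alpha}$. Reordering the fermions gives
\be
\sum YY^\dagger=\sum_{\alpha,\beta}n_{\alpha\beta}^2-\sum_\alpha n_{\alpha\alpha},\qquad
\sum Y^\dagger Y=\sum_{\alpha,\beta}\bar n_{\alpha\beta}^2-\sum_\alpha\bar n_{\alpha\alpha}.
\ee
Write $n_{\alpha\beta}=\frac M2\delta_{\alpha\beta}+\zeta_{\alpha\beta}+i\omega_{\alpha\beta}$, where the $\zeta_{\alpha\beta}$ are hermitian operators symmetric in $\alpha,\beta$. Then $\bar n$ is the same expression with $\zeta\to-\zeta$, and
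\be
\label{B3}
\sum(YY^\dagger+Y^\dagger Y)=8M^2-16M+2\sum_{\alpha,\beta}\zeta_{\alpha\beta}^2-2\sum_{\alpha,\beta}\omega_{\alpha\beta}^2 .
\ee
The expectation value of this is at least the left side of \eq{rigid}.

\head{From above.}
Let $y_1^2=\sum\|g_{ab}\varphi\|^2$ and $y_2^2=\sum\|g_{ba}\varphi\|^2$. Since $Y$ is antisymmetric in its two pairs of indices,
\be
\sum\vev{YY^\dagger}=2\sum_{a,b}\vev{g_{ba}\varphi\,|\,F_{ba}\varphi},\qquad
F_{ba}=\sum_{\alpha,a',b'}g_{a'b'}\,\psi_{\alpha,ba'}\psi_{\alpha,b'a}.
\ee
Moving $g$ to the right with \eq{B2},
\be
F_{ba}=\sum_{\alpha,a',b'}\psi_{\alpha,ba'}\psi_{\alpha,b'a}\,g_{a'b'}
+\sum_{\alpha,a'}\psi_{\alpha,a'a'}\psi_{\alpha,ba}
+m_-\sum_{\alpha,a'}\psi_{\alpha,ba'}\psi_{\alpha,a'a}.
\ee
We estimate the contribution of each term to $(\sum_{a,b}\|F_{ba}\varphi\|^2)^{1/2}$.

In the first term, a block of $\psi_\alpha^T$ acts on the index $b'$ of $g_{a'b'}\varphi$, and then a block of $\psi_\alpha$ acts on $a'$. By \eq{B1} it contributes at most $32m\,y_1$. In the second, $\sum_{a'}\psi_{\alpha,a'a'}$ has norm $\sqrt{m_+/2}$, so it contributes at most $12m_+\sqrt{m_-}$. The third is a product of two blocks and has $m_+$ columns, so it contributes at most $32m\,m_-\sqrt{m_+}$.

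Since $m_\pm\sqrt{m_\mp}\le0.4\,m^{3/2}$ and $m\ge2$, the last two add up to at most $16m^{5/2}$. Therefore
\be
\sum\vev{YY^\dagger}\le2y_2\big(32m\,y_1+16m^{5/2}\big).
\ee
The transposition $\psi\to\psi^T$ sends $g_{ab}\to-g_{ba}$ and $Y\to-Y^\dagger$. So $\sum\vev{Y^\dagger Y}$ obeys the same bound with $y_1$ and $y_2$ exchanged. Adding the two, and using $y^2=y_1^2+y_2^2$,
\be
\sum\vev{YY^\dagger+Y^\dagger Y}\le64\big(m\,y^2+m^{5/2}y\big).
\ee
Together with \eq{B3} this proves \eq{rigid}.

\end{document}
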